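\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\DInd}{D-Ind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
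\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\gse}{\mathfrak{g}^*_{\mathrm{se}}}
\newcommand{\Ldom}{\Lambda^*_+}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title{Quantisation of cocompact actions beyond induced manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected Lie group, with maximal compact subgroup $K$. For semisimple $G$, Hochs proved that quantisation commutes with reduction on presymplectic $G$-manifolds induced from compact Hamiltonian $K$-manifolds. He conjectured the same for general groups, and for all proper, cocompact Hamiltonian or pre-Hamiltonian actions. We prove the Hamiltonian case for every connected unimodular group, by showing that all such actions are induced. In particular, their momentum maps automatically have strongly elliptic values. We give counterexamples for a non-unimodular group, and for pre-Hamiltonian actions by semisimple groups without discrete series. For all connected semisimple groups with finite centre, we prove a corrected formula that holds for arbitrary presymplectic forms. In it, one reduces at the family of coadjoint orbits with a given elliptic part.
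\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantisation and reduction}

Consider an action by a Lie group $G$ on a symplectic manifold $(M,\omega)$, with momentum map $\Phi: M\to\g^*$. One says that \emph{quantisation commutes with reduction} if the multiplicities in the quantisation of $M$ are the quantisations of the reduced spaces
\[
M_\xi := \Phi^{-1}(G\cdot\xi)/G .
\]
For compact $G$ and $M$, this is a theorem of Meinrenken \cite{Meinrenken}. The version for $\Spin^c$-quantisation is due to Paradan \cite{Paradan}, and Paradan and Vergne \cite{PV} extended it to degenerate forms $\omega$.

If the action is proper and only $M/G$ is compact, one follows Landsman \cite{Landsman} and defines the quantisation
\[
Q_G(M,\omega) \in K_*(C^*_r(G))
\]
by applying the analytic assembly map to a Dirac operator on $M$. Reduction at zero, for which the full group $C^*$-algebra is used, was studied in \cite{HL, MZ}. To determine all of $Q_G(M,\omega)$, one needs reduction at other values. Hochs \cite{HochsDS} computed the multiplicities of discrete series classes of semisimple groups, assuming that $\Phi(M)$ lies in the set $\gse$ of \emph{strongly elliptic} elements, those with compact stabilisers. In Theorem 2.1 of \cite{Hochs}, he obtained the full decomposition of $Q_G(M,\omega)$ for semisimple $G$, when $(M,\omega)$ is induced from a compact Hamiltonian manifold for a maximal compact subgroup $K<G$. The strongest result we know of is Theorem 4.7 of Hochs and Mathai \cite{HM}, which allows more general groups, and induction from compact $\Spin^c$-manifolds.

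\subsection{Induced manifolds}

Each of these three results concerns a two-form and a momentum map that are induced from $K$. This is a condition on $(\omega,\Phi)$, not on $M$. For connected $G$, one always has $M = G\times_K N$ for a compact submanifold $N$, by Abels' theorem \cite{Abels}. The condition is that $N$ can be chosen with $\Phi(N)\subset\kk^*$. In Subsection 3.3 of \cite{HM}, it is arranged by choosing a suitable connection on the determinant line bundle. Such a choice does not affect $Q_G(M,\omega)$, but it does change $\omega$, $\Phi$ and the reduced spaces. So it leaves open Conjecture 2.2 in \cite{Hochs}, which asserts that the reduced spaces of any \emph{given} cocompact (pre-)Hamiltonian manifold compute its quantisation.

We show that the answer depends on whether $\omega$ is degenerate. If $\omega$ is symplectic and $G$ is unimodular, then $(M,\omega)$ is necessarily induced, and the conjecture follows. The reason is that certain integrals over $M/G$ do not change when $\omega$ is deformed into an induced form. Positivity of the Liouville measure then confines the image of $\Phi$. This is an argument of Duistermaat--Heckman type \cite{DH}. Unimodularity and positivity are combined in a similar spirit by Frejlich and M\u{a}rcu\c{t} \cite{FM}, in their work on compact Poisson transversals.

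If $\omega$ may be degenerate, then the image of $\Phi$ can be pushed off an elliptic orbit in a hyperbolic direction, and the conjecture fails. For semisimple groups, we repair it by keeping track of only the elliptic part of $\Phi$.

\subsection*{Notation}

Throughout, $G$ is a connected\footnote{The statements in \cite{Hochs} allow finitely many components. However, labelling generators by dominant weights requires $K$ to be connected, and connectedness is assumed in Section 4 of that paper.} Lie group, $K<G$ is a maximal compact subgroup, and $d:=\dim G/K$. Given an $\Ad(K)$-invariant complement $\p$ to $\kk$ in $\g$, we view $\kk^*$ as the annihilator of $\p$. For $\xi\in\g^*$, we set $B_\xi(X,Y):=\langle\xi,[X,Y]\rangle$. For $\xi\in\kk^*$, we write $\Pf_\p(\xi)$ for the Pfaffian of $B_\xi|_\p$ in a fixed basis, which also orients $\p$. It is zero if $d$ is odd.

We fix a maximal torus $T<K$ and a closed Weyl chamber $\ft^*_+$. Then $\Ldom\subset\ft^*_+$ is the set of (real) dominant weights, and $\rho_c$ is half the sum of the positive roots of $K$. The points of a relatively open face $\sigma$ of $\ft^*_+$ have a common stabiliser $K_\sigma$. We write $\kk_\sigma':=[\kk_\sigma,\kk_\sigma]$, and $\rho_\sigma$ for half the sum of the positive roots of $K_\sigma$. Subscripts denote stabilisers, and superscripts denote fixed point sets. Results in papers on the arXiv are cited by their numbers there.

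\section{Results}

A \emph{pre-Hamiltonian $G$-manifold} is a nonempty, connected $G$-manifold $M$, with a closed invariant two-form $\omega$ and an equivariant map $\Phi:M\to\g^*$, such that\footnote{These are the signs of \cite{Paradan}. To obtain those of \cite{Hochs}, replace $\omega$ by $-\omega$.}
\[
d\langle\Phi,X\rangle=\iota_{X_M}\omega, \qquad X_M(m):=\tfrac{d}{dt}\big|_{t=0}\exp(tX)m,
\]
for all $X\in\g$. It is \emph{Hamiltonian} if $\omega$ is nondegenerate, and \emph{cocompact} if the action is proper and $M/G$ is compact. It is \emph{induced} from a pre-Hamiltonian $K$-manifold $(N,\nu,\Psi)$ if $M=G\times_KN$, and
\begin{equation}\label{eq induced}
\Phi[g,n]=g\cdot\Psi(n),\qquad
\omega_n(v+X_M,w+Y_M)=\nu_n(v,w)+B_{\Psi(n)}(X,Y)
\end{equation}
for all $g \in G$, $n\in N$, $v,w\in T_nN$ and $X,Y\in\p$. These formulas always define a pre-Hamiltonian $G$-manifold (\cite{Hochs}, Theorem 4.3).

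A \emph{$\Spin^c$-prequantisation} is an equivariant $\Spin^c$-structure whose determinant line bundle is an equivariant prequantum line bundle for $(2\omega,2\Phi)$. In all statements about quantisation, we assume as in \cite{Hochs} that the representation of $K$ on $\p$ lifts to $\Spin(\p)$. This can be arranged by passing to a double cover. By the Connes--Kasparov conjecture, proved in \cite{CEN}, the classes
\[
c(\lambda):=\DInd_K^G[V_\lambda],\qquad\lambda\in\Ldom,
\]
then form a basis of $K_d(C^*_r(G))$. Here $\DInd_K^G$ is Dirac induction, and $V_\lambda$ is the irreducible representation of $K$ with highest weight $\lambda$.

\subsection{The main results}

\begin{theorem}[Cocompact Hamiltonian manifolds are induced]\label{thm induced}
Let $G$ be connected and unimodular. There is an $\Ad(K)$-invariant complement $\p$ to $\kk$ such that the following holds for every cocompact Hamiltonian $G$-manifold $(M,\omega,\Phi)$. The set $N:=\Phi^{-1}(\kk^*)$ is a compact, connected, symplectic submanifold, and $(M,\omega,\Phi)$ is induced from $(N,\omega|_N,\Phi|_N)$. For all $\xi\in\Phi(N)$, one has $G_\xi=K_\xi$ and $\Pf_\p(\xi)\neq0$. In particular,
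\[
\boxed{\Phi(M)\subset\gse.}
\]
\end{theorem}

We use this $\p$ in the next theorem, although by Remark \ref{rem p} the reduced spaces are the same for every choice. Symplectic manifolds are oriented by their symplectic forms, and $\varepsilon=\pm1$ is the sign of $\Pf_\p$ on $\Phi(N)$. (The sign disappears if $M$ is oriented by $N$ and $\p$, as in \cite{Hochs}.)

\begin{theorem}[Quantisation commutes with reduction for unimodular groups]\label{thm ham}
Let $G$ be connected and unimodular, and let $(M,\omega,\Phi)$ be any $\Spin^c$-prequantised cocompact Hamiltonian $G$-manifold. There is a smallest face $\sigma$ whose closure contains $\Phi(M)\cap\ft^*_+$, and
\[
\boxed{Q_G(M,\omega)=\varepsilon\sum_{\lambda\in\Ldom\cap\bar\sigma}Q(M_{\lambda+\rho_c-\rho_\sigma})\,c(\lambda).}
\]
\end{theorem}

Singular reduced spaces are quantised by the usual shift to a nearby value; see Section \ref{sec dirac}. If $\Phi(M)$ meets the interior of $\ft^*_+$, then $\bar\sigma=\ft^*_+$ and $\rho_\sigma=0$, and we obtain the formula conjectured in \cite{Hochs}.

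Next, let $G$ be semisimple with finite centre. For such groups, $\g=\kk\oplus\p$ is always the Cartan decomposition, and we identify $\g^*$ with $\g$ via minus the Killing form. Every $\eta\in\g$ is uniquely a sum $\eta_e+\eta_h+\eta_n$ of commuting elliptic, hyperbolic and nilpotent elements. For $\xi\in\ft^*$, we define the \emph{elliptic reduction}
\[
M_{[\xi]}:=\{m\in M;\ \Phi(m)_e\in G\cdot\xi\}/G.
\]
Its quantisation $Q(M_{[\xi]})$ is again defined by shifting $\xi$ (Definition \ref{def Q}). For example, suppose some point of $M$ has a finite stabiliser, and put $\fa:=\p^T$. Then $Q(M_{[\xi]})$ is the index of a $\Spin^c$-Dirac operator on the compact orbifold
\[
M_{[\zeta]}=\Phi^{-1}(\zeta+\fa)/T\exp(\fa),
\]
for almost any $\zeta\in\ft^*$ near $\xi$. Let $\F(M)$ be the set of faces $\sigma$ for which $\kk'_\sigma$ is conjugate to $[\g_m,\g_m]$, for generic $m\in M$. If generic infinitesimal stabilisers are abelian, then the open chamber is its only element.

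\begin{theorem}[Quantisation commutes with elliptic reduction]\label{thm preham}
Let $G$ be connected and semisimple, with finite centre. Let $(M,\omega,\Phi)$ be any $\Spin^c$-prequantised cocompact pre-Hamiltonian $G$-manifold, with $\dim M-d$ even. Then
\[
\boxed{Q_G(M,\omega)=\sum_{\sigma\in\F(M)}\ \sum_{\lambda\in\Ldom\cap\bar\sigma}Q(M_{[\lambda+\rho_c-\rho_\sigma]})\,c(\lambda).}
\]
\end{theorem}

If $M$ is induced, then all values of $\Phi$ are elliptic, so that $M_{[\xi]}=M_\xi$. For these groups, Theorem \ref{thm preham} therefore contains Theorem 2.1 in \cite{Hochs} and Theorem 4.7 in \cite{HM}.

\subsection{Special cases}

Theorem \ref{thm induced} shows that the hypothesis $\Phi(M)\subset\gse$ in \cite{HochsDS} is redundant. For cocompact actions, it also removes this hypothesis, and semisimplicity, from Weinstein's convexity theorem (\cite{Weinstein}, Theorem 3.3).

\begin{corollary}[Existence and convexity]\label{cor geom}
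A connected unimodular group $G$ has a cocompact Hamiltonian manifold if and only if $\gse\neq\emptyset$. For any such manifold, $\Phi(M)\cap\ft^*_+$ is a convex polytope, and the fibres of $\Phi$ are compact and connected. If $G$ is noncompact, then $0\notin\Phi(M)$.
\end{corollary}

So for noncompact, connected, unimodular groups, the reduced space $M_0$ in Landsman's conjecture \cite{HL, Landsman} is always empty. For semisimple groups with finite centre, $\gse$ is nonempty precisely if $\rank G=\rank K$ (\cite{Weinstein}, Proposition 2.6). Hence the degenerate forms used for complex groups in \cite{Hochs} cannot be avoided.

\begin{corollary}[Discrete series and principal series]\label{cor series}
In the setting of Theorem \ref{thm preham}, suppose generic infinitesimal stabilisers are abelian. If $\rank G=\rank K$, then
\[
\boxed{Q_G(M,\omega)=\sum_{\lambda\in\Ldom}Q(M_{\lambda+\rho_c})\,c(\lambda),}
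\]
where $Q(M_\xi)$ is computed on the ordinary reduced spaces $M_\zeta$ at shifted values $\zeta$. If $G$ is complex, then
\[
\boxed{Q_G(M,\omega)=\sum_{\lambda\in\Ldom}Q\bigl(\Phi^{-1}(\lambda+\rho_c+\fa)/T\exp(\fa)\bigr)\,c(\lambda).}
\]
\end{corollary}

In the first case, the discrete series classes are among the classes $\pm c(\lambda)$. In the second, $c(\lambda)$ belongs to a family of principal series representations parametrised by $\fa$ (see \cite{Hochs}, Subsection 3.2). Its multiplicity is found by reducing at a family of orbits with the same parameter space.

\subsection{Counterexamples}

Neither unimodularity nor nondegeneracy can be omitted from Theorem \ref{thm ham}. In particular, Conjecture 2.2 in \cite{Hochs} is false as stated.

\begin{proposition}\label{prop counter}
\begin{enumerate}
\item[(a)] The connected $ax+b$ group, for which $\Ldom=\{0\}$, has a $\Spin^c$-prequantised cocompact Hamiltonian manifold with $Q_G(M,\omega)=\pm c(0)$ and $M_0=\emptyset$.
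\item[(b)] Let $G$ be semisimple with finite centre, with $\rank G>\rank K$, and let $\lambda\in\Ldom$. There is a manifold as in Theorem \ref{thm preham} such that $\Phi(M)$ meets the interior of $\ft^*_+$ and $Q_G(M,\omega)=c(\lambda)$, while $M_\zeta=\emptyset$ for all $\zeta$ in a neighbourhood of $\lambda+\rho_c$ in $\ft^*$.
\end{enumerate}
\end{proposition}

\subsection*{Generalisations}

We do not obtain a corrected formula for non-unimodular groups, or for degenerate forms when $G$ is not semisimple. In those cases, one would first need a replacement for the elliptic part of an element of $\g^*$.

\section{Dirac induction and reduction}\label{sec dirac}

This section collects the known index theory that we use, together with a deformation of any cocompact pre-Hamiltonian manifold $(M,\omega,\Phi)$ into an induced one. The complement $\p$ is arbitrary here.

\subsection{Slices and Dirac induction}

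By \cite{Abels}, we have $M=G\times_KN$ for a compact, connected, $K$-invariant submanifold $N$. Then $TM|_N=TN\oplus\p$.

\begin{lemma}\label{lem criterion}
If $\Phi(N)\subset\kk^*$, then $(M,\omega,\Phi)$ is induced from $(N,\omega|_N,\Phi|_N)$.
\end{lemma}
\begin{proof}
For $Y\in\p$ and $v\in TN$, we have $\omega(Y_M,v)=d\langle\Phi,Y\rangle(v)=0$. Equivariance of $\Phi$ gives $\omega(X_M,Y_M)=B_\Phi(X,Y)$. This proves \eqref{eq induced}.
\end{proof}

For any invariant one-form $\alpha$ on $M$, the formulas
\begin{equation}\label{eq deform}
\omega_t:=\omega+t\,d\alpha,\qquad\langle\Phi_t,X\rangle:=\langle\Phi,X\rangle-t\,\alpha(X_M)
\end{equation}
define pre-Hamiltonian structures. A $\Spin^c$-structure that prequantises one of them prequantises them all: add a multiple of $\alpha$ to the connection on the determinant line bundle. Unless stated otherwise, $\alpha$ is the invariant form with
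\[
\alpha_n(v+Y_M)=\langle\Phi(n),Y\rangle\qquad(n\in N,\ v\in T_nN,\ Y\in\p).
\]
Then $\Psi:=\Phi_1|_N$ takes values in $\kk^*$. So $(M,\omega_1,\Phi_1)$ is induced from $(N,\nu,\Psi)$, where $\nu:=\omega|_N$.

Every equivariant $\Spin^c$-structure on $M$ is induced from one on $N$, obtained by dividing out the spinor module $\Delta_\p$ (\cite{HM}, Subsection 3.2). The $K$-homology class of a Dirac operator does not depend on the connection used. Hence Theorem 4.5 in \cite{Hochs}, that quantisation commutes with induction for connected groups, gives
\begin{equation}\label{eq QI}
Q_G(M,\omega)=Q_G(M,\omega_1)=\DInd_K^G\bigl(Q_K(N,\nu)\bigr)
\end{equation}
if $\dim N$ is even.

\subsection{Indices on reduced spaces}\label{sec index}

Let $\sigma$ be a face, let $\lambda\in\Ldom\cap\bar\sigma$, and put $\xi:=\lambda+\rho_c-\rho_\sigma\in\sigma$. Let $\Sigma\subset M$ be a compact, $K_\sigma$-invariant submanifold. Suppose that all its points have the same infinitesimal stabiliser $\fb$, with $\kk'_\sigma\subset\fb\subset\kk_\sigma$, and that $\Phi|_\fb=\xi|_\fb$ on $\Sigma$. Let $q:\Sigma\to\Sigma/K_\sigma$ be the map to the quotient orbifold, and suppose we are given a $K_\sigma$-equivariant splitting
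\begin{equation}\label{eq split}
TM|_\Sigma\cong q^*T(\Sigma/K_\sigma)\oplus\p\oplus\kk/\kk_\sigma\oplus\kk_\sigma/\fb\oplus(\kk_\sigma/\fb)^*.
\end{equation}
The sum of the last four terms has the spinor module
\[
\Delta_\p\otimes\textstyle{\bigwedge_\C}(\kk/\kk_\sigma)\otimes\C_\lambda\otimes\bigwedge_\C\bigl((\kk_\sigma/\fb)\otimes\C\bigr),
\]
with determinant line $\C_{2\xi}$. We use the complex structure on $\kk/\kk_\sigma$ given by the positive roots, and the orientation conventions of \cite{PV}. Dividing the spinor bundle of $M$ by this module leaves a spinor bundle for $q^*T(\Sigma/K_\sigma)$. By Kostant's formula, $\fb$ acts trivially on it, so it descends to $\Sigma/K_\sigma$. We write $\ind_\lambda(\Sigma/K_\sigma)$ for the index of the associated Dirac operator. By Kawasaki's index theorem and Stokes' theorem, this integer is invariant under cobordisms of these data (compare \cite{GGK}).

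\subsection{Compact groups}

Let $(N,\nu,\Psi)$ be a compact, even-dimensional, $\Spin^c$-prequantised pre-Hamiltonian $K$-manifold. Let $\sigma\in\F(N)$, and let $\lambda$ and $\xi$ be as above. We recall the definition of $Q(N_\xi)$ from Section 5 of \cite{PV}.

The set $\Psi^{-1}(\sigma)$ is a submanifold, and $K\cdot\X$ is open in $N$ for each of its connected components $\X$. If $\fb$ is the generic infinitesimal stabiliser on $\X$, then $\Psi(\X)$ lies in an affine space $I(\X)$ parallel to $(\kk_\sigma/\fb)^*$. A regular level set of $\Psi:\X\to I(\X)$ has a splitting \eqref{eq split}, with $G=K$, in which $d\Psi$ gives the last term. One sets
\begin{equation}\label{eq QN}
Q(N_\xi):=\sum_{\X;\ \xi\in I(\X)}\ind_\lambda\bigl((\X\cap\Psi^{-1}(\zeta_\X))/K_\sigma\bigr),
\end{equation}
for generic $\zeta_\X\in I(\X)$ close to $\xi$. Each term is independent of this choice.

\begin{theorem}[\cite{PV}, Theorems 1.1 and 1.4; \cite{Paradan}, Theorem 1.1]\label{thm cpt}
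One has
\[
Q_K(N,\nu)=\sum_{\sigma\in\F(N)}\ \sum_{\lambda\in\Ldom\cap\bar\sigma}Q(N_{\lambda+\rho_c-\rho_\sigma})\,[V_\lambda].
\]
If $\nu$ is symplectic, the same formula holds with just one face $\sigma$, the smallest one whose closure contains $\Psi(N)\cap\ft^*_+$.
\end{theorem}

\section{Hamiltonian actions by unimodular groups}\label{sec unimod}

In this section, $G$ is unimodular, and $(M,\omega,\Phi)$ is a cocompact Hamiltonian $G$-manifold of dimension $2l$. No prequantisation is needed.

\subsection{A volume identity}

\begin{proposition}\label{prop volume}
Let $\p$ be any $\Ad(K)$-invariant complement to $\kk$.
\begin{enumerate}
\item[(a)] There is a $\xi\in\kk^*$ with $\g_\xi=\ft$.
\item[(b)] If $F\in C^\infty(\g^*)^G$ is nonnegative and vanishes on $\kk^*$, then it vanishes on $\Phi(M)$.
\item[(c)] Let $\z\subset\kk$ be central in $\g$, and let $P$ be a polynomial on $\z^*$ such that $\xi\mapsto P(\xi|_\z)$ divides $\Pf_\p$. Then $P(\Phi(m)|_\z)\neq0$ for all $m\in M$.
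\end{enumerate}
\end{proposition}
\begin{proof}
Choose a nonnegative $w\in C_c^\infty(M)$ with $\int_Gg^*w\,dg=1$. By unimodularity, also $\int_G(g^{-1})^*w\,dg=1$. So for every invariant $(2l-1)$-form $\gamma$,
\begin{equation}\label{eq stokes}
\begin{split}
\int_Mw\,d\gamma&=-\int_G\int_M(g^*w)\,dw\wedge\gamma\;dg\\
&=-\int_Mw\;d\Bigl(\int_G(g^{-1})^*w\,dg\Bigr)\wedge\gamma=0.
\end{split}
\end{equation}

Let $F\in C^\infty(\g^*)^G$, and consider the deformation \eqref{eq deform}. Let $W_t$ be the vector field whose value at $m$ is generated by $dF_{\Phi_t(m)}\in\g$. Then
\[
d\bigl(F(\Phi_t)\bigr)=\iota_{W_t}\omega_t,\qquad\tfrac{d}{dt}F(\Phi_t)=-\alpha(W_t).
\]
Contracting the identity $\alpha\wedge\omega_t^l=0$ with $W_t$ gives
\[
-\alpha(W_t)\,\omega_t^l=l\,d\bigl(F(\Phi_t)\bigr)\wedge\alpha\wedge\omega_t^{l-1}.
\]
Therefore
\[
\tfrac{d}{dt}\bigl(F(\Phi_t)\,\omega_t^l\bigr)=l\,d\bigl(F(\Phi_t)\,\alpha\wedge\omega_t^{l-1}\bigr).
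\]
Write $\omega_1^l=f\omega^l$, for an invariant function $f$. By \eqref{eq stokes},
\begin{equation}\label{eq volume}
\int_Mw\,F(\Phi)\,\omega^l=\int_Mw\,F(\Phi_1)\,f\,\omega^l.
\end{equation}
The form $\omega_1$ has the block shape \eqref{eq induced}, and $N$ is compact. So there is a $C>0$ with
\begin{equation}\label{eq bound}
|f(n)|\leq C\,|\Pf_\p(\Psi(n))|\qquad\text{for all }n\in N.
\end{equation}
Since $w$ is positive somewhere on every orbit, the left hand side of \eqref{eq volume} is positive if $F\geq0$ and $F\circ\Phi$ is not identically zero.

Taking $F=1$, we see that $\Pf_\p$ is nonzero on a nonempty, open, $K$-invariant subset of $\kk^*$. This set contains a $\xi$ with $\kk_\xi=\ft$. As $B_\xi(\kk,\p)=0$, the kernel $\g_\xi$ of $B_\xi$ equals $\ft$. This proves (a). In (b), we have $F\circ\Phi_1=0$, so that $F\circ\Phi=0$.

For (c), note that $\Phi|_\z$ and $\Phi_1|_\z$ are $G$-invariant and agree on $N$. So they are equal, and \eqref{eq bound} implies that $|f|\leq C'|P(\Phi|_\z)|$ on $M$, for some $C'>0$. Take $F(\xi)=\chi(\xi|_\z)$, where $\chi\geq0$ is smooth, equals $1$ on $P^{-1}(0)$, and is supported where $C'|P|\leq1/2$. Then the right hand side of \eqref{eq volume} is at most half the left hand side. Hence $F\circ\Phi=0$.
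\end{proof}

\subsection{The structure of the group}

Part (a) of Proposition \ref{prop volume} forces $G$ to have the shape found by Anh \cite{Anh} for unimodular groups with discrete series. We derive what we need directly. Let $\z$ be the centre of $\g$. By part (a), we have $\z\subset\ft$.

\begin{lemma}\label{lem algebra}
There is a decomposition $\g=\s\oplus\fv$ such that
\begin{itemize}
\item $\s$ is a reductive subalgebra containing $\kk$, in which $\ft$ is maximal abelian;
\item $\s=\kk\oplus\q$, with $\q$ the noncompact part of a Cartan decomposition of $[\s,\s]$, and $\kk$ the sum of its compact part and the centre of $\s$;
\item $[\s,\fv]\subset\fv$, and $\fu:=\z\oplus\fv$ is an ideal in $\g$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\fr$ be the radical of $\g$. A compact group of automorphisms preserves some Levi subalgebra \cite{Mostow}. Let $\fl$ be one that is preserved by $\Ad(K)$, and set $\s:=\fl+\kk$. Then $\s=\fl\oplus\fc$, with $\fc$ the centraliser of $\fl$ in $\s$. The image of $\fc$ in $\g/\fr$ is central, so $\fc\subset\fr$. Being a solvable quotient of $\kk$, the algebra $\fc$ is abelian. So $\s$ is reductive, with centre $\fc \supset \z$.

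Write an element of $\fc$ as $X-Y$, with $X\in\kk$ and $Y\in\fl$. Then $[X,Y]=0$, and $\ad Y=\ad X$ on $\fl$. So $Y$ is a semisimple element of $\fl$, and acts semisimply on $\g$. Hence $\fc$ acts semisimply on $\g$, and $\g$ is a completely reducible $\s$-module.

The elements of $[\g,\fr]+\z$ act nilpotently on $\g$, so this space meets $\fc$ in $\z$. Enlarge it to a subspace $\fu\subset\fr$ with $\fu+\fc=\fr$ and $\fu\cap\fc=\z$. Then $\fu$ is an ideal, as it contains $[\g,\fr]$. Let $\fv$ be an $\s$-invariant complement to $\z$ in $\fu$. Then $\g=\s\oplus\fv$.

Apply Proposition \ref{prop volume}(a) to a complement that contains $\fv$. We obtain a $\xi$ that vanishes on $\fv$, with $\g_\xi=\ft$. Because $[\s,\fv]\subset\fv$, the stabiliser of $\xi|_\s$ in $\s$ is $\ft$ as well. Since $\s^*\cong\s$, it follows that $\ft$ is the centraliser in $\s$ of one of its own elements. So it is maximal abelian.

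Finally, $\Ad(K)|_\fl$ is compact and connected, so there is a Cartan decomposition $\fl=\fm\oplus\q$ with $\kk\subset\fc\oplus\fm$. The centre of $\fc\oplus\fm$ commutes with $\ft$, and hence lies in $\ft$. The connected subgroup of $G$ with Lie algebra $\fc\oplus\fm$ is therefore the product of $T$ and the connected subgroup with Lie algebra $[\fm,\fm]$. The latter is compact by Weyl's theorem. Maximality of $K$ gives $\kk=\fc\oplus\fm$.
\end{proof}

For the rest of this section, we fix such a decomposition, and set
\[
\p:=\q\oplus\fv.
\]
This choice involves only $G$ and $K$. We view $\s^*$ as the annihilator of $\fv$. We identify it with $\s$, via minus the Killing form on $\fl$ and an inner product on $\fc$. Then $\kk^*$ corresponds to $\kk$. The connected subgroup with Lie algebra $\s$ is $S=K\exp(\q)$. We will use the standard fact that for $k\in K$ and $Y\in\q$,
\begin{equation}\label{eq cartan}
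X\in\kk\ \text{ and }\ \Ad(k\exp Y)X\in\kk\quad\Longrightarrow\quad[Y,X]=0.
\end{equation}
Indeed, the $\q$-component of $e^{\ad Y}X$ is $\sinh(\ad Y)X$, and $\ad Y$ is diagonalisable over the reals.

Extend elements $z\in\z^*$ to $\fu$ by zero on $\fv$, and let $P(z)$ be the Pfaffian of $B_z|_\fv$. (If $\fv=0$, then $P=1$.) For $\xi\in\kk^*$ we have $B_\xi(\q,\fv)=0$. So, in suitable bases,
\begin{equation}\label{eq factor}
\Pf_\p(\xi)=\Pf(B_\xi|_\q)\,P(\xi|_\z).
\end{equation}
Consider the $G$-invariant open set $\Omega:=\{\xi\in\g^*;\ P(\xi|_\z)\neq0\}$.

\begin{lemma}\label{lem Omega}
For every $\xi\in\Omega$, the form $B_\xi|_\fv$ is nondegenerate. The subgroup $S$ is closed, and the coadjoint action gives a diffeomorphism
\[
G\times_S(\Omega\cap\s^*)\to\Omega.
\]
\end{lemma}
\begin{proof}
Let $U$ be the connected subgroup with Lie algebra $\fu$. For $X\in\fu$, the trace of $\ad X$ on $\fu/\z$ equals its trace on $\g$, which is zero. So the Pfaffian $\tilde P(\eta)$ of $B_\eta$ on $\fu/\z\cong\fv$ is a $U$-invariant polynomial in $\eta\in\fu^*$.

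Suppose $P(z)\neq0$. The group $U$ preserves the affine space $\fu^*_z:=\{\eta\in\fu^*;\ \eta|_\z=z\}$, and the orbit of $\eta$ is open in $\fu^*_z$ if and only if $\tilde P(\eta)\neq0$. The polynomial $\tilde P$ is constant on the open orbit $U\cdot z$, and hence equals $P(z)$ on all of $\fu^*_z$. This proves the first claim. It also shows that all orbits in $\fu^*_z$ are open, so there is only one. As $\fu^*_z$ is simply connected, the stabiliser $U_z$ is connected. So $U_z=\exp(\z)\subset S$.

Now $G=US$, and $S$ fixes $z\in\fu^*$. Hence $S$ is the stabiliser in $G$ of $z\in\fu^*$, and is closed. An element $\xi\in\g^*$ with $\xi|_\z=z$ lies in $\s^*$ precisely if $\xi|_\fu=z$. So the map in the statement is bijective. It is a local diffeomorphism by the first claim.
\end{proof}

\subsection{The image of the momentum map}

Let $E\subset\s\cong\s^*$ be the set of elements $X$ for which all eigenvalues of $\ad_\s X$ lie on the imaginary axis.

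\begin{lemma}\label{lem spectrum}
One has $\Phi(M)\subset\Omega$ and $\Phi(M)\cap\s^*\subset E$.
\end{lemma}
\begin{proof}
The first inclusion follows from \eqref{eq factor} and Proposition \ref{prop volume}(c).

Among the real monic polynomials of degree $\dim\s$, those with all roots on the imaginary axis form a closed set. Let $h\geq0$ be a smooth function with exactly this zero set. Let $\chi\geq0$ be a smooth function on $\z^*$, with compact support in $\{P\neq0\}$, which is positive on the compact set $\Phi(M)|_\z$. By Lemma \ref{lem Omega}, the formula
\[
F(g\cdot\xi):=\chi(\xi|_\z)\,h\bigl(\det(x-\ad_\s\xi)\bigr)\qquad(g\in G,\ \xi\in\Omega\cap\s^*)
\]
defines a smooth invariant function on $\Omega$. Its extension by zero to $\g^*$ is smooth, and vanishes on $\kk^*$ since $\kk\subset E$. Now apply Proposition \ref{prop volume}(b).
\end{proof}

This does not yet exclude nilpotent values of $\Phi$, or elliptic values with noncompact stabilisers. To do so, we enlarge $M$ by the weak coupling construction of Sternberg and Weinstein (see \cite{GLS}).

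\begin{lemma}\label{lem thicken}
There is a cocompact Hamiltonian $G$-manifold $(M',\omega',\Phi')$ such that $\Phi(M)$ lies in the interior of $\Phi'(M')$.
\end{lemma}
\begin{proof}
Embed $K$ into some $\mathrm{SU}(k)$, and let it act on $\PP:=\PP(\mathrm{End}\,\C^k)$ by left multiplication. This action is Hamiltonian for the Fubini--Study form, with $\langle\Phi_\PP[A],X\rangle$ a constant multiple of $\mathrm{tr}(A^*XA)/\mathrm{tr}(A^*A)$. The class $y_0$ of the identity matrix has a finite stabiliser, and $\Phi_\PP(y_0)=0$.

The manifold $M':=G\times_K(N\times\PP)$ maps to $M$ and to $G\times_K\PP$. Let $\tau$ be the pullback of the induced two-form on $G\times_K\PP$. For $\delta>0$, the form $\omega':=\omega+\delta\tau$ has the momentum map
\[
\Phi'[g,n,y]=g\cdot\bigl(\Phi(n)+\delta\,\Phi_\PP(y)\bigr).
\]
The form $\tau$ is nondegenerate on the vertical bundle $V$ of $M'\to M$. Its $\tau$-orthogonal complement $V^\tau$ is also $\omega'$-orthogonal to $V$. On $V$, we have $\omega'=\delta\tau$. On $V^\tau$, the form $\omega$ is nondegenerate. Since $M'/G$ is compact, $\omega'$ is therefore symplectic for small $\delta$.

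The point $[g,n,y_0]$ has a finite stabiliser, so $\Phi'$ is a submersion there. Its value at that point is $\Phi(gn)$.
\end{proof}

The last ingredient is a variant of Proposition 2.3 in \cite{Weinstein}.

\begin{lemma}\label{lem interior}
Every interior point of $E$ is $S$-conjugate to an $X\in\kk$ for which $B_X|_\q$ is nondegenerate.
\end{lemma}
\begin{proof}
Let $X$ be an interior point, with semisimple part $X_e$ and nilpotent part $X_n\in\fl$. Suppose $X_n\neq0$. By the Jacobson--Morozov theorem in the reductive centraliser of $X_e$, there is an $\mathfrak{sl}_2$-triple $(H,X_n,Y)$ that commutes with $X_e$. For $\delta>0$, the operator $\ad(X+\delta Y)$ has the eigenvalues $\pm2\sqrt\delta$ on the span of this triple. So $X+\delta Y\notin E$, a contradiction.

Hence $\ad_\s X$ is semisimple with imaginary eigenvalues, and after conjugation we have $X\in\kk$. Suppose $Y\in\q$ is a nonzero element of the kernel of $B_X|_\q$. Then $[X,Y]=0$. Since $\ad_\s Y$ has a nonzero real eigenvalue, we again find that $X+\delta Y\notin E$ for all $\delta>0$.
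\end{proof}

\section{Proofs of the results}

We treat Hamiltonian actions in Subsection \ref{sec proof ham}, and pre-Hamiltonian actions in Subsection \ref{sec proof preham}. The counterexamples are constructed in Subsection \ref{sec proof counter}.

\subsection{Quantisation commutes with reduction}\label{sec proof ham}

\begin{proof}[Proof of Theorem \ref{thm induced}]
If $G$ has no cocompact Hamiltonian manifolds, there is nothing to prove. Otherwise, let $\p=\q\oplus\fv$ be as in Section \ref{sec unimod}, and set
\[
\kk^*_\circ:=\{\xi\in\kk^*;\ \Pf_\p(\xi)\neq0\}\subset\Omega\cap\s^*.
\]
By Lemmas \ref{lem Omega} and \ref{lem spectrum}, every orbit in $\Phi(M)$ meets $\Omega\cap\s^*$. Applying Lemma \ref{lem spectrum} to the manifold $M'$ of Lemma \ref{lem thicken}, we see that $\Phi(M)\cap\s^*$ lies in the interior of $E$. So Lemma \ref{lem interior} and \eqref{eq factor} imply that
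\[
\Phi(M)\subset G\cdot\kk^*_\circ.
\]

Suppose $\xi\in\kk^*_\circ$ and $g\cdot\xi\in\kk^*$. Then $g\in S$ by Lemma \ref{lem Omega}, say $g=k\exp Y$ with $Y\in\q$. By \eqref{eq cartan}, $Y$ lies in the kernel of $B_\xi|_\q$, so $Y=0$ and $g\in K$. It follows that $G_\xi=K_\xi$, that $(G\cdot\kk^*_\circ)\cap\kk^*=\kk^*_\circ$, and that the map $G\times_K\kk^*_\circ\to\g^*$ is injective. This map is a local diffeomorphism, because $B_\xi|_\p$ is nondegenerate. So $G\cdot\kk^*_\circ$ is open, and has a smooth equivariant map to $G/K$ with fibre $\kk^*_\circ$ over $eK$.

Composing with $\Phi$, we obtain an equivariant map $M\to G/K$ with fibre $N=\Phi^{-1}(\kk^*)$. Hence $N$ is a submanifold, and $M=G\times_KN$. It is compact and connected, because $K$ and $N/K=M/G$ are. By Lemma \ref{lem criterion}, $M$ is induced from $N$. The block shape \eqref{eq induced} of $\omega$ shows that $\omega|_N$ is nondegenerate.
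\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ham} and Corollary \ref{cor geom}]
Let $N=\Phi^{-1}(\kk^*)$. Then $\Phi(M)\cap\ft^*_+=\Phi(N)\cap\ft^*_+$, and every fibre of $\Phi$ is a translate of a fibre of $\Phi|_N$. So Kirwan's convexity and connectedness theorems \cite{Kirwan} for $N$ give the corresponding claims in Corollary \ref{cor geom}, and the existence of $\sigma$. The rest of the corollary holds because $\Phi(M)\subset\gse$, and because every orbit in $\gse$ is a cocompact Hamiltonian manifold.

For $\zeta\in\Phi(N)$, we have $\Phi^{-1}(\zeta)\subset N$ and $G_\zeta=K_\zeta$. Therefore $M_\zeta=N_\zeta$ for all $\zeta\in\ft^*_+$, with the same reduced symplectic form. The spinor bundles that Subsection \ref{sec index} produces from $M$ and from $N$ also agree, since the spinor bundle of $N$ is that of $M$ divided by $\Delta_\p$. So $Q(M_\xi)=Q(N_\xi)$, for the symplectic orientations. The orientation of $N$ used in \eqref{eq QI} is $\varepsilon$ times the symplectic one. Theorem \ref{thm ham} now follows from \eqref{eq QI} and the symplectic case of Theorem \ref{thm cpt}.
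\end{proof}

\begin{remark}\label{rem p}
Any choice of complement extends $\xi\in\ft^*$ to a $T$-fixed element of $\g^*$. As $\g^T=\ft\oplus\fv^T$, the $T$-fixed extensions form an affine space of dimension $\dim\fv^T$, on which the centraliser of $T$ acts. If $P(\xi|_\z)\neq0$, then all orbits of this action are open, by the first claim in Lemma \ref{lem Omega}. So all these extensions are conjugate. If $P(\xi|_\z)=0$, none of them lies in $\Phi(M)$. In both cases, $M_\xi$ is independent of the complement.
\end{remark}

\subsection{Elliptic reduction}\label{sec proof preham}

Let $G$ and $M$ be as in Theorem \ref{thm preham}, and let $N$, $\Phi_t$ and $\Psi$ be as in Section \ref{sec dirac}. We will show that the elliptic reductions of $M$ are cobordant to the reductions of $N$.

We use some standard structure theory \cite{Knapp, Varadarajan}. The implication \eqref{eq cartan} holds with $\q=\p$. It shows that elements or subalgebras of $\kk$ that are $G$-conjugate are $K$-conjugate, so that $\F(M)=\F(N)$. For $\zeta\in\kk$, every compact subgroup of $G_\zeta$ is $G_\zeta$-conjugate to a subgroup of $K_\zeta$. The algebra $\g^T$ is abelian. Finally, the map $(X,n)\mapsto\exp(X)n$ is a $K$-equivariant diffeomorphism
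\begin{equation}\label{eq product}
\p\times N\cong M.
\end{equation}

Fix $\sigma\in\F(M)$. Let $\z_\sigma$ be the centre of $\kk_\sigma$, which is the span of $\sigma$. Set
\[
\fa_\sigma:=\p^{\kk_\sigma},\qquad\fj:=\g^{\kk_\sigma}=\z_\sigma\oplus\fa_\sigma,\qquad A:=\exp(\fa_\sigma),\qquad H:=K_\sigma\times A.
\]
Let $b$ be the minimal dimension of a stabiliser in $M$, and put $r:=\dim\kk_\sigma-b$. For each point $m$ fixed by $\kk'_\sigma$, consider the affine space
\[
I_m:=\{\zeta\in\z_\sigma;\ \zeta-\Phi(m)\text{ is orthogonal to }\z_\sigma\cap\g_m\}.
\]
It determines the algebra $\kk_\sigma\cap\g_m=\kk'_\sigma\oplus(\z_\sigma\cap\g_m)$. It does not change if $\Phi$ is replaced by $\Phi_t$. Only finitely many spaces $I_m$ occur. Indeed, by \eqref{eq product} there are finitely many algebras $\kk_\sigma\cap\g_m$, the fixed point set of each has finitely many components, and $\langle\Phi,X\rangle$ is locally constant on the zero set of $X_M$.

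Let $\I$ be the set of spaces $I_m$ of dimension $r$. Fix $I\in\I$, and let $\fb\subset\kk_\sigma$ be the corresponding algebra, of dimension $b$. Let $I^\circ$ be the set of $\zeta\in I\cap\sigma$ such that
\begin{enumerate}
\item[(1)] $\zeta$ lies in no space $I_m\neq I$ of dimension at most $r$;
\item[(2)] $\g^\fb\cap\g_\zeta=\fj$.
\end{enumerate}
The nonzero weights of $\z_\sigma$ in $\g^\fb$ vanish on $\z_\sigma\cap\fb$, so they are not constant on $I$. Hence $I^\circ$ is the complement in $I\cap\sigma$ of finitely many proper affine subspaces. Consider the $H$-invariant set
\[
\Y:=\{m\in M^\fb;\ \Phi(m)\in I^\circ+\fa_\sigma\},
\]
and let $\psi:\Y\to I^\circ$ be the $\z_\sigma$-component of $\Phi$.

\begin{lemma}\label{lem level}
Let $\zeta\in I^\circ$, and $\ZZ:=\psi^{-1}(\zeta)$.
\begin{enumerate}
\item[(a)] If $\Phi(m)_e=\zeta$ and $G_m\subset K_\sigma$, then $m\in\ZZ$.
\item[(b)] The natural map $\ZZ/H\to M_{[\zeta]}$ is a bijection, and $\g_m=\fb$ for all $m\in\ZZ$.
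\item[(c)] The space $\ZZ/H$ is compact.
\item[(d)] The set $\Y$ is a submanifold, and $T_m\Y/\h\cdot m\cong T_mM/\g\cdot m$ for all $m\in\Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The algebra $\g_m\subset\kk_\sigma$ contains a conjugate of the generic infinitesimal stabiliser. The derived algebra of that conjugate lies in $\kk'_\sigma$, and has the same dimension because $\sigma\in\F(M)$. So $\kk'_\sigma\subset\g_m$, and $\dim I_m\leq r$.

Write $\eta=\Phi(m)$. Any $X\in\g_m$ is elliptic, and commutes with $\eta_h$ and $\eta_n$. So the real operator $\ad X\circ\ad(\eta_h+\eta_n)$ has imaginary eigenvalues, and its trace is zero. Thus $\zeta\in I_m$. By condition (1), $I_m=I$, and hence $\g_m=\fb$. By condition (2), $\eta\in\g^\fb\cap\g_\zeta=\fj$. The elliptic part of an element of $\fj$ is its $\z_\sigma$-component, so $m\in\ZZ$.

(b) If $\Phi(m)_e=\zeta$, then $G_m$ is a compact subgroup of $G_\zeta$. So every orbit in $M_{[\zeta]}$ contains a point as in (a). This proves surjectivity. It also shows that stabilisers of points of $\ZZ$ have dimension $b$, so their Lie algebra is $\fb$.

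Suppose that $m$ and $gm$ lie in $\ZZ$. Then $g$ fixes $\zeta$ and normalises $\fb$. Write $g=k\exp X$, with $k\in K$ and $X\in\p$. By \eqref{eq cartan}, $X$ commutes with $\zeta$ and $\fb$. So $X\in\fa_\sigma$ by condition (2), and $k\in K_\zeta=K_\sigma$. Hence $g\in H$.

(c) Let $L$ be the connected subgroup with the reductive Lie algebra $\g^\fb$. By condition (2), every element of $\zeta+\fa_\sigma$ is semisimple with centraliser $\fj$ in $\g^\fb$. So $\fj$ is a Cartan subalgebra of $\g^\fb$, and these elements are regular. The centraliser $J$ of $\fj$ in $L$ fixes $\zeta$ and $\fb$, so $J\subset H$ by the argument for (b). We use the standard fact that the map $L/J\times\fj_{\mathrm{reg}}\to(\g^\fb)_{\mathrm{reg}}$ is proper: it is a finite covering of a union of connected components.

Let $(m_i)$ be a sequence in $\ZZ$, with $\Phi(m_i)=\zeta+a_i$. By \eqref{eq product}, there are $g_i\in\exp(\p^\fb)\subset L$ with $g_im_i\in N$. Passing to a subsequence, we may assume that $g_im_i$ converges. Then $g_i\cdot(\zeta+a_i)$ converges too. The real parts of the eigenvalues of $\ad(\zeta+a_i)$ are the eigenvalues of the symmetric operator $\ad a_i$. So the $a_i$ are bounded, and we may assume that $a_i\to a$. The limit of $g_i\cdot(\zeta+a_i)$ is regular, since it has the same characteristic polynomial on $\g^\fb$ as $\zeta+a$. By properness, we may assume that $g_i=g_i'h_i$, with $g'_i$ convergent and $h_i\in J$. Then $h_im_i$ converges in the closed set $\ZZ$.

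(d) The map $\Phi:M^\fb\to\g^\fb$ is $L$-equivariant. For $m\in\Y$, we have $\g^\fb=\fj\oplus[\g^\fb,\Phi(m)]$. So this map is transverse to $\fj$ at $m$. The set $\Y$ is open in the inverse image of $\fj$, because $\Phi|_\fb$ is locally constant on $M^\fb$. Hence $\Y$ is a submanifold, with
\[
T_mM^\fb=T_m\Y+\g^\fb\cdot m,\qquad T_m\Y\cap\g^\fb\cdot m=\fj\cdot m=\h\cdot m.
\]
Since $\g_m=\fb$ has minimal dimension, it acts trivially on $T_mM/\g\cdot m$, by the slice theorem. So $T_mM=T_mM^\fb+\g\cdot m$. Also $T_mM^\fb\cap\g\cdot m=\g^\fb\cdot m$, and the claim follows.
\end{proof}

Let $\lambda\in\Ldom\cap\bar\sigma$, and suppose that $\xi:=\lambda+\rho_c-\rho_\sigma$ lies in $I$. Let $\zeta\in I^\circ$ be a regular value of $\psi$. The vector group $A$ acts properly, and hence freely, on the manifold $\ZZ$. So the smooth, $K_\sigma$-invariant, $A$-equivariant maps $\ZZ\to A\cong\fa_\sigma$ form a nonempty convex set. Let $\Sigma$ be the zero set of such a map. Then $\ZZ=A\times\Sigma$, and $M_{[\zeta]}=\Sigma/K_\sigma$ is a compact orbifold. By Lemma \ref{lem level}(d), we have an exact sequence
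\[
0\to q^*TM_{[\zeta]}\to TM|_\Sigma\big/(\g/\fb)\xrightarrow{\ d\psi\ }(\kk_\sigma/\fb)^*\to0.
\]
As $\g/\fb\cong\p\oplus\kk/\kk_\sigma\oplus\kk_\sigma/\fb$, this gives a splitting \eqref{eq split}, unique up to homotopy. Furthermore, $\Phi|_\fb=\zeta|_\fb=\xi|_\fb$ on $\Sigma$. So the integer $\ind_\lambda(M_{[\zeta]})$ is defined. By convexity, it does not depend on $\Sigma$. The slice $N$ plays no role in its definition.

\begin{definition}\label{def Q}
The quantisation of the elliptic reduction at $\xi$ is
\[
Q(M_{[\xi]}):=\sum_{I\in\I;\ \xi\in I}\ind_\lambda(M_{[\zeta_I]}),
\]
where $\zeta_I\in I^\circ$ is chosen close to $\xi$, outside a set of measure zero in $I$.
\end{definition}

\begin{proposition}\label{prop cobordism}
This integer is independent of the choice of the points $\zeta_I$, and equals $Q(N_\xi)$.
\end{proposition}
\begin{proof}
Fix $I$. The proof of Lemma \ref{lem level} uses only that $\Phi$ is equivariant, and that $\langle\Phi,X\rangle$ is locally constant on the zero set of $X_M$. So it applies to the map $(m,t)\mapsto\Phi_t(m)$ on $M\times[0,1]$, with the same set $I^\circ$. The transversality in part (d) holds for each fixed $t$. Hence the sets $\Y_t$ defined by the maps $\Phi_t$ form a manifold with boundary $\Y_0\sqcup\Y_1$.

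By Sard's theorem, almost every $\zeta\in I^\circ$ is a regular value of $\psi$, both on this manifold and on its boundary. The construction before Definition \ref{def Q} then gives a compact cobordism between the data of Subsection \ref{sec index} for $\Phi_0=\Phi$ and for $\Phi_1$. So we may compute $\ind_\lambda(M_{[\zeta]})$ using $\Phi_1$.

For $\Phi_1$, every orbit in $M_{[\zeta]}$ meets $\Psi^{-1}(\zeta)$, because $G\cdot\zeta\cap\kk=K\cdot\zeta$. The points of $\Psi^{-1}(\zeta)$ have stabilisers in $K_\sigma$. So parts (a) and (b) of Lemma \ref{lem level} show that
\[
\Y_1=A\times\Psi^{-1}(I^\circ),
\]
with $\psi=\Psi$ on the second factor. We may therefore take $\Sigma=\Psi^{-1}(\zeta)$. Its splitting \eqref{eq split} is then the one it has in $N$, with $\p$ added.

Every component $\X$ of $\Psi^{-1}(\sigma)$ has $I(\X)\in\I$, since $K\cdot\X$ is open in $N$. By condition (1), $\Psi^{-1}(\zeta)$ only meets components with $I(\X)=I$. Hence $\ind_\lambda(M_{[\zeta]})$ is the sum of the terms in \eqref{eq QN} with $I(\X)=I$. Summing over $I$ gives $Q(N_\xi)$.
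\end{proof}

\begin{proof}[Proof of Theorem \ref{thm preham} and Corollary \ref{cor series}]
The theorem follows from \eqref{eq QI}, Theorem \ref{thm cpt} and Proposition \ref{prop cobordism}. If $\rank G=\rank K$, then $\fa_\sigma=0$. So Lemma \ref{lem level}(b) shows that $M_{[\zeta]}=M_\zeta$ for all $\zeta\in I^\circ$. If $G$ is complex and $\zeta$ lies in the open chamber, then $G_\zeta=T\exp(\fa)$, and the elements with elliptic part $\zeta$ are those in $\zeta+\fa$. This proves the corollary.
\end{proof}

\subsection{The counterexamples}\label{sec proof counter}

\begin{proof}[Proof of Proposition \ref{prop counter}]
(a) The connected $ax+b$ group has $K=\{e\}$ and $d=2$. It acts simply transitively on each of its two open coadjoint orbits, which are half-planes. Let $M$ be one of these. It is a cocompact Hamiltonian manifold, and $0\notin\Phi(M)$. The slice $N$ is a point, so $(\omega_1,\Phi_1)=(0,0)$. Hence the invariant $\Spin$-structure on $M\cong G$ prequantises $(\omega_1,\Phi_1)$, and therefore also $(\omega,\Phi)$. By \eqref{eq QI}, we have $Q_G(M,\omega)=\pm c(0)$.

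(b) The rank condition means that $\fa=\p^T$ contains an element $a\neq0$. It also implies that $\rho_c\neq0$, since otherwise $K$ is abelian and $\g$ is a sum of copies of $\mathfrak{sl}_2(\mathbb{R})$. Put $\xi:=\lambda+\rho_c$, and consider the Hamiltonian $K$-manifold
\[
N:=K\cdot\xi\times K\cdot\rho_c,
\]
whose momentum map $\Psi$ is addition. It is $\Spin^c$-prequantised, with quantisation $V_\lambda\otimes V_0=V_\lambda$ (\cite{Paradan}, Subsections 2.2 and 2.3).

Let $h$ be a smooth function with compact support in the open chamber, equal to $1$ near $\xi$ and to $0$ at $\xi+\rho_c$. Define a smooth $K$-equivariant map $\chi:\kk^*\to\p^*$ by $\chi(k\cdot\eta):=h(\eta)\,k\cdot a$, for $k \in K$ and $\eta\in\ft^*_+$. Deform the induced structure on $M=G\times_KN$ as in \eqref{eq deform}, with $t=1$ and
\[
\alpha_n(v+Y_M)=-\langle\chi(\Psi(n)),Y\rangle.
\]
The resulting structure $(\omega,\Phi)$ has $\Phi|_N=\Psi+\chi\circ\Psi$. By \eqref{eq QI}, we have $Q_G(M,\omega)=c(\lambda)$. The image of $\Phi$ contains $\xi+\rho_c$, which lies in the open chamber.

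Every value of $\Phi$ is conjugate to $\eta+h(\eta)a$ for some $\eta\in\ft^*_+$. This element has elliptic part $\eta$ and hyperbolic part $h(\eta)a$. So it is conjugate to $\zeta\in\ft^*_+$ only if $\eta=\zeta$ and $h(\zeta)=0$. Hence $M_\zeta=\emptyset$ for all $\zeta$ near $\xi$.
\end{proof}

\end{document}
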